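\documentclass[aps,pra,onecolumn,a4paper,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{Spectral tensor networks from the absence of energy transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A many-body localized chain is expected to have one tensor network that encodes its whole spectrum. Existing constructions either take the integrals of motion as input or come with no efficiency guarantee. We construct such a network from the Hamiltonian alone. Its accuracy is controlled by the distance $\delta_\ell$ of the energy current from the time derivative of an operator on $2\ell$ sites. In time $N2^{O(\ell)}$, a randomized classical algorithm finds a two-layer circuit whose basis states have mean energy variance $O(\ell^2(\delta_\ell+4^{-\ell})^{2/27})$ per site. Conversely, an accurate two-layer circuit forces $\delta_\ell$ to be small. Quasi-local integrals of motion with any localization length, or a logarithmic light cone with any slope, therefore yield an orthonormal spectral tensor network of polynomial bond dimension in polynomial time. Nothing is assumed about level spacings.
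\end{abstract}

\maketitle

\emph{Introduction: }
Many-body localization (MBL) is usually described by a complete set of quasi-local integrals of motion (IOM) \cite{lbits,Imbrie,Borgnia}. Chandran, Carrasquilla, Kim, Abanin and Vidal \cite{CCKAV} proved that strictly local IOM give a \emph{spectral tensor network}, a single network of small bond dimension that contains every eigenprojector. They argued heuristically that the same holds for quasi-local IOM. Their construction takes the IOM as input, and they left open how to find these efficiently.

Later work sought the diagonalizing unitary directly, as a matrix product operator (MPO) \cite{Pekker} or as a shallow circuit \cite{Pollmann}. Wahl, Pal and Simon \cite{Wahl} used two layers of long gates and anticipated an error exponentially small in the gate length. Their optimization is variational and is not guaranteed to reach that error.

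The rigorous results known to us go part of the way. Under localization assumptions, individual eigenstates are matrix product states \cite{Friesdorf}. Quasi-local IOM imply bounded energy transport and a logarithmic light cone \cite{Kim,Borgnia}, while a zero-velocity light cone gives back a weaker, time-averaged kind of IOM \cite{NR}. A quasi-local unitary, once given, can be approximated by strictly local ones \cite{RWW}. The closest algorithmic result is due to Huang \cite{Huang}. From a logarithmic light cone he computes MPOs for $e^{-iHt}$ and for a narrow energy filter in polynomial time, but no basis of states. He asks which MBL chains can be diagonalized by a single shallow circuit.

In this article we answer that question, with accuracy measured by the mean energy variance. A chain has an accurate two-layer circuit if and only if its energy current is close to a local time derivative, and the circuit can then be computed efficiently. It supplies both an orthonormal spectral tensor network and a complete set of commuting approximate IOM. No IOM are assumed to exist.

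The main step is to round almost commuting terms to commuting ones. Exactly commuting terms on a chain decouple by the structure lemma of Bravyi and Vyalyi \cite{BV}. Approximate versions are known in operator norm, non-constructively at fixed local dimension \cite{Arad} and constructively for two-local qubit Hamiltonians \cite{Faisal}. We need an error independent of the local dimension, because our blocks have dimension $4^\ell$ while their commutators are only as small as $e^{-\ell/\xi}$. For two almost commuting families of matrices, dimension-free rounding in the Frobenius norm is false \cite{Ioana}. We obtain it on a chain by letting the supports grow by a constant factor.

\emph{Setting: }
Consider an open chain of $N$ qubits with $H=\sum_{i=1}^{N-1}h_i$, where $h_i$ is Hermitian, acts on sites $i,i+1$, and has operator norm $\|h_i\|\le1$. We write $\tau$ for the normalized trace, $\tau_A$ for the normalized partial trace over $A$, and $\|O\|_2=\tau(O^\dagger O)^{1/2}$ for the Frobenius norm. The truncation $[O]_I$ is the normalized partial trace over the complement of $I$. Partial traces contract both norms. For Hermitian $G$ and Lipschitz $f$, expansion in an eigenbasis of $G$ gives
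\begin{equation}\label{eq:lip}
\|[f(G),O]\|_2\le \operatorname{Lip}(f)\,\|[G,O]\|_2 .
\end{equation}
The symbol $\lesssim$ hides universal constants.

A \emph{two-layer circuit of gate length $L$} is a product of two layers of unitaries, each layer acting on disjoint intervals of at most $L$ sites. Such a circuit $U$ defines the rank-one projectors $P_\mu=U\ket\mu\bra\mu U^\dagger$, $\mu\in\{0,1\}^N$. They are exactly orthogonal and complete. Writing each gate as an MPO turns them into one network with open indices $\mu$ and bond dimension $2^{O(L)}$. As in Refs.~\cite{Pollmann,Wahl}, we measure its accuracy by the mean energy variance, here taken per site:
\begin{equation}
\VV(U)=\frac1{N2^N}\sum_\mu\Big[\Tr(P_\mu H^2)-(\Tr P_\mu H)^2\Big]
=\frac1N\min_{D\ \mathrm{diagonal}}\|U^\dagger HU-D\|_2^2 .
\end{equation}

Let $H_{\le x}=\sum_{i\le x}h_i$, so that $i[H,H_{\le x}]$ is the energy current through $x$. Call a Hermitian operator $a$ \emph{admissible} if it is supported on $I(x,\ell)=[x-\ell+1,x+\ell]$ and $\|a\|\le4\ell$. Intervals are always intersected with the chain. The \emph{transport defect} is
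\begin{equation}\label{eq:defect}
\delta_{x,\ell}=\min_{a\ \mathrm{admissible}}\|[H,H_{\le x}+a]\|_2,
\qquad
\delta_\ell^2=\frac1N\sum_{x=1}^{N-1}\delta_{x,\ell}^2 .
\end{equation}
Writing the current as a time derivative plus a small remainder is an established way to prove slow transport \cite{DRH}. The minimization in Eq.~\eqref{eq:defect} is a semidefinite program of size $2^{O(\ell)}$.

\begin{theorem}\label{thm:main}
(a) Given $H$ and $\ell\ge1$, a randomized classical algorithm outputs in time $N2^{O(\ell)}$ a two-layer circuit $U$ of gate length $24\ell$ with
\[
\EE\,\VV(U)\lesssim \ell^2\,(\delta_\ell+4^{-\ell})^{2/27}.
\]
(b) Every two-layer circuit $V$ of gate length $L$ satisfies $\delta_{6L}^2\lesssim L^3\,\VV(V)$.
\end{theorem}

Time counts arithmetic operations, with diagonalization, semidefinite programming and Gaussian sampling at their usual polynomial cost. The value $\VV(U)$ can be computed in the same time from the Pauli expansion of $U^\dagger HU$. Repeating the algorithm therefore gives the bound with high probability.

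Together, (a) and (b) show that the algorithm competes with the global optimum of the variational ansatz. For every $V$ of gate length $L$, the choice $\ell=6L$ gives $\EE\,\VV(U)\lesssim L^3(\VV(V)+2^{-24L})^{1/27}$. Taking $\ell$ logarithmic in (a), and $D$ to be the diagonal part of $U^\dagger HU$, gives the following.

\begin{corollary}\label{cor:poly}
Fix any $\xi>0$, and suppose that $\delta_\ell\le Ke^{-\ell/\xi}$ for all $\ell$, with $K\ge1$. For $0<\epsilon<1$, one can compute with high probability, in time $\operatorname{poly}(NK/\epsilon)$, a two-layer circuit $U$ and a diagonal Hamiltonian $D$ such that $\|H-UDU^\dagger\|_2\le\epsilon$. The gate length and the range of $D$ are $O(\log(NK/\epsilon))$, and the bond dimension is $\operatorname{poly}(NK/\epsilon)$.
\end{corollary}

The operators $U\sigma^z_nU^\dagger$ then form a complete set of commuting, strictly local IOM for $UDU^\dagger$.

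\emph{Examples of systems with small transport defect: }
If the $h_i$ commute, then $\delta_\ell=0$. For the next two examples, say that $O$ has \emph{tails $\varphi$ about $i$} if $\|O-[O]_{[i-r,i+r]}\|_2\le\varphi(r)$ for all $r\ge1$. The bounds stated here are proved in Appendix~\ref{app:examples}.

Suppose first that $H$ has a complete set of quasi-local IOM. By this we mean Hermitian unitaries $\ZZ_1,\dots,\ZZ_N$ that commute with $H$ and with one another, have one-dimensional joint eigenspaces, and such that $\ZZ_n$ has tails $\varphi$ about $n$. Up to normalization, this is the Frobenius-norm notion of locality of Ref.~\cite{CCKAV}. No quasi-local diagonalizing unitary is assumed. Then, for $\ell\ge6$,
\begin{equation}\label{eq:iom}
\delta_\ell\lesssim\sum_{r\ge\ell/2-2}r^3\varphi(r).
\end{equation}

Suppose instead only that there is a logarithmic light cone: $h_i(t)=e^{iHt}h_ie^{-iHt}$ has tails $K(1+|t|)^\beta e^{-r/\xi}$ about $i$, with $K\ge1$ and $\beta\ge0$. Then
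\begin{equation}\label{eq:cone}
\delta_\ell\le C_{\xi,\beta}\,K\ell^2e^{-\ell/((1+\beta)\xi)} .
\end{equation}
So Corollary~\ref{cor:poly} applies to IOM with exponential tails and to logarithmic light cones, however large $\xi$ and $\beta$ are.

Rare regions are allowed. The proofs of Eqs.~\eqref{eq:iom} and \eqref{eq:cone} remain valid when the tails and $\delta_\ell$ are root-mean-square averages over disorder, and Theorem~\ref{thm:main}(a) can be averaged by concavity. For example, Ref.~\cite{Borgnia} establishes for several chains IOM with tails $C_ne^{-r/\xi}$, where $\Pr(C_n>M)\le K_m/\log^m(1+M)$ for every $m$. For such a chain with bounded terms, the average of $\VV(U)$ decays faster than any power of $\ell$, uniformly in $N$.

\emph{The spectral tensor network for small transport defect: }
We show that (1) $H$ is a sum of almost commuting local terms, and (2) a local unitary can make one block among these terms classical, so that it separates left from right. We then deduce Theorem~\ref{thm:main}(a) from (1) and (2).

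Group the sites into blocks of $2\ell$, each of dimension $d=4^\ell$. Let $n$ be the largest integer such that blocks $1,\dots,6n-1$ fit in the chain. If $n=0$, one gate diagonalizes $H$, so assume $n\ge1$. For $c=0,\dots,n-1$, \emph{window} $c$ consists of blocks $6c+1,\dots,6c+5$.

\emph{(1) Almost commuting terms: }
For $k=1,\dots,3n$ put $x_k=(4k-3)\ell$, so that $I(x_k,\ell)$ is block $2k-1$. Solve Eq.~\eqref{eq:defect} at $x_k$ to accuracy $1/d$, obtaining an admissible $a_k$. Define
\[
H^{(0)}=0,\qquad H^{(k)}=H_{\le x_k}+a_k,\qquad H^{(3n+1)}=H,\qquad G_k=H^{(k+1)}-H^{(k)} .
\]
Then $H=\sum_{k=0}^{3n}G_k$ and $\|G_k\|\le17\ell$. The term $G_k$ acts on blocks $2k-1,2k,2k+1$. At the ends, $G_0$ acts on block $1$, and $G_{3n}$ acts on block $6n-1$ and the fewer than $12\ell$ sites after it.

For $j<k$, the operators $H^{(j)}$ and $H-H^{(k)}$ have disjoint supports, so $[H^{(j)},H^{(k)}]=[H^{(j)},H]$. Expanding the commutator of neighbouring terms gives
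\begin{equation}\label{eq:almost}
[G_{k-1},G_k]=[H^{(k)},H],\qquad \|[G_{k-1},G_k]\|_2\le\delta_{x_k,\ell}+1/d .
\end{equation}

\emph{(2) A classical block in each window: }
Name the blocks of a window $B_0,A_1,B_1,A_2,B_2$, and the parts of the chain on either side $C_L$ and $C_R$. Call an operator \emph{left} if it is diagonal on $B_1$ and acts trivially on $A_2B_2C_R$. Call it \emph{right} if it is diagonal on $B_1$ and acts trivially on $C_LB_0A_1$.

\begin{lemma}\label{lem:cut}
Let $G_0,G_1,G_2,G_3$ be Hermitian operators of norm at most $1$ on $C_LB_0$, $B_0A_1B_1$, $B_1A_2B_2$ and $B_2C_R$, respectively. Suppose that $\|[G_{k-1},G_k]\|_2\le\delta$ for $k=1,2,3$, where $\delta\ge1/d$. In time $\operatorname{poly}(d)$ one can sample a unitary $u$ on the window, together with a left operator $\hat L$ and a right operator $\hat R$, both Hermitian and supported in the window, such that
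\[
\EE\|u^\dagger(G_1+G_2)u-\hat L-\hat R\|_2^2\lesssim\delta^{2/27}.
\]
With the same bound on the mean-square error, $u^\dagger G_0u$ is close to a left operator and $u^\dagger G_3u$ is close to a right operator.
\end{lemma}

The error contains no factor of $d$. The proof, in Appendix~\ref{app:cut}, runs as follows. The energy distribution of $G_1+G_2$, as seen from the two boundary blocks, is nearly a mixture of products (Appendix~\ref{app:sep}). We build a model that has this mixture and is cut exactly. The polar part of a Gaussian matrix then maps the model to the window (Appendix~\ref{app:gauss}).

\emph{Efficient spectral tensor network: }
Apply Lemma~\ref{lem:cut} in window $c$ to $G_{3c},\dots,G_{3c+3}$, divided by $17\ell$. For $\delta$ take $\epsilon_c$, defined as $1/d$ plus the largest of the three commutator norms in Eq.~\eqref{eq:almost}. After undoing the rescaling we have $u_c,\hat L_c,\hat R_c$, with mean-square errors $\lesssim\ell^2\epsilon_c^{2/27}$. Put $U_1=\prod_cu_c$.

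The term $G_{3c+3}$ touches both windows $c$ and $c+1$. Let $\mathcal R_c$ be the map that dephases the middle block of window $c$ and traces out its first two blocks. Let $\mathcal L_c$ be its mirror image. These maps are orthogonal projections for $\|\cdot\|_2$, and they fix right and left operators, respectively. They commute with the maps and unitaries of other windows. With $\tilde G=U_1^\dagger G_{3c+3}U_1$, we thus have
\[
\EE\|\tilde G-\mathcal R_c\mathcal L_{c+1}\tilde G\|_2^2
\le\EE\|(1-\mathcal R_c)\tilde G\|_2^2+\EE\|(1-\mathcal L_{c+1})\tilde G\|_2^2
\lesssim\ell^2\big(\epsilon_c^{2/27}+\epsilon_{c+1}^{2/27}\big).
\]
For $c=-1,\dots,n-1$ set
\[
S_c=\hat R_c+\mathcal R_c\mathcal L_{c+1}\tilde G+\hat L_{c+1},
\]
omitting whatever refers to a window that does not exist. Then $U_1^\dagger HU_1=\sum_cS_c+\sum_me_m$, where the $e_m$ are the errors just estimated and those of $\hat L_c+\hat R_c$.

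The operator $S_c$ acts on blocks $6c+3,\dots,6c+9$, with the first and last segments running to the ends of the chain. It is diagonal on the middle blocks of the windows, and these are the only blocks it shares with its neighbours. For each configuration of those blocks, diagonalize $S_c$ on the rest of its support. This gives a controlled unitary $v_c$ that commutes with $v_{c'}$ and $S_{c'}$ for all $c'\ne c$. Hence $U=U_1\prod_cv_c$ diagonalizes $U_1(\sum_cS_c)U_1^\dagger$.

Subtract from each $e_m$ its trace, which does not increase $\|e_m\|_2$. Traceless operators with disjoint supports are orthogonal, and each $e_m$ overlaps $O(1)$ others. By H\"older's inequality and Eq.~\eqref{eq:almost},
\[
N\,\EE\,\VV(U)\lesssim\ell^2\sum_c\epsilon_c^{2/27}
\le\ell^2N^{26/27}\Big(\sum_c\epsilon_c^2\Big)^{1/27}
\lesssim N\ell^2(\delta_\ell+1/d)^{2/27}.
\]

Finally, for each even $c$ merge $u_cu_{c+1}v_c$ into one gate within blocks $6c+1,\dots,6c+12$, with $u_n=1$. These gates form one layer, and the $v_c$ with odd $c$ form the other. Every step involves $O(1)$ blocks, so the total time is $N\operatorname{poly}(d)$. This proves Theorem~\ref{thm:main}(a).

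\emph{The converse: }
Let $h_i'=V^\dagger h_iV$ and $H'=\sum_ih_i'$. Each $h_i'$ is supported in $[i-2L+2,i+2L-1]$. Write $\tau_{\le x}$ for the partial trace over the sites up to $x$, and put
\[
a'=\sum_{x<i\le x+2L}h_i'\;-\;\tau_{\le x}\!\!\sum_{x-2L<i\le x+2L}\!\!h_i' .
\]
Then $a=Va'V^\dagger$ is admissible for $\ell=6L$. Moreover, $V^\dagger(H_{\le x}+a)V$ equals $(1-\tau_{\le x})H'$ up to a constant.

Let $H'_y$ collect the Pauli strings of $H'$ whose leftmost site is $y$, so that $(1-\tau_{\le x})H'=\sum_{y\le x}H'_y$. All strings have length less than $4L$. Hence
\[
[H',(1-\tau_{\le x})H']=[H_+,H_-],\qquad
H_-=\sum_{x-4L<y\le x}H'_y,\qquad H_+=\sum_{x<y\le x+4L}H'_y .
\]
Each of $H_\pm$ is a difference of two partial traces of $H'$, to which only $O(L)$ terms $h_i'$ contribute. So $\|H_\pm\|\lesssim L$. Their diagonal parts commute and obey the same bound. Denoting off-diagonal parts by ``off'', we get
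\[
\delta_{x,6L}^2\lesssim L^2\sum_{|y-x|\le4L}\|\operatorname{off}H'_y\|_2^2 .
\]
Since $\sum_y\|\operatorname{off}H'_y\|_2^2=N\VV(V)$, summing over $x$ proves Theorem~\ref{thm:main}(b).

\emph{The spectral tensor network for exact eigenstates: }
Theorem~\ref{thm:main} controls energy variances. When two-valued quasi-local IOM are supplied, their exact joint eigenprojectors can also be approximated. The following elementary argument makes the heuristic of Ref.~\cite{CCKAV} rigorous on a chain.

\begin{proposition}
Let $\ZZ_1,\dots,\ZZ_N$ be commuting Hermitian unitaries, with $\ZZ_n$ having tails $\varphi$ about $n$, and let $P_\mu$ be their joint eigenprojectors. For every $\ell\ge1$ there is a network $\tilde P_\mu$ with open indices $\mu$ and bond dimension at most $64^\ell$ such that
\[
2^{-N}\sum_\mu\Tr|\tilde P_\mu-P_\mu|^2\le2N^2\varphi(\ell)^2 .
\]
\end{proposition}

\begin{proof}
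Let $\tilde\ZZ_n$ be the sign of $[\ZZ_n]_{[n-\ell,n+\ell]}$, taking $\operatorname{sign}0=1$. It is a Hermitian unitary closest to that truncation, so $\|\tilde\ZZ_n-\ZZ_n\|_2\le2\varphi(\ell)$. Let $\tilde P_\mu$ be the product of the projectors $(1+(-1)^{\mu_n}\tilde\ZZ_n)/2$ in increasing order of $n$.

Telescope $\tilde P_\mu-P_\mu$ one factor at a time. When the squared norm of the $n$th term is summed over $\mu$, the projectors on either side add up to the identity. What remains is $\frac12\|\tilde\ZZ_n-\ZZ_n\|_2^2\le2\varphi(\ell)^2$. The triangle inequality gives the error bound.

At most $2\ell$ consecutive factors cross a given bond. Their product reaches at most $2\ell$ sites to each side and carries at most $2\ell$ labels. The Schmidt rank is therefore at most $4^{2\ell}2^{2\ell}$.
\end{proof}

\emph{Discussion: }
We have shown that, on a chain, the transport defect and the error of the best two-layer spectral network bound each other polynomially. A network meeting this bound can be computed from $H$. In particular, the exponential convergence anticipated in Ref.~\cite{Wahl} follows from a logarithmic light cone alone. The same $U$ also gives $\|e^{-iHt}-Ue^{-iDt}U^\dagger\|_2\le|t|\epsilon$, with a bond dimension that does not depend on $t$.

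The result has three limitations. First, the error is an average over the spectrum, so it says nothing about one prescribed state such as the ground state. Second, the columns of $U$ are approximate eigenstates and need not be close to individual exact ones, whose spacing is typically far below the resolution $\epsilon$. Third, the exponent $2/27$ and the factor $24$ are not optimized, and we make no claim of practical efficiency. Operator-norm and higher-dimensional versions of Theorem~\ref{thm:main} are left open.

\appendix

\section{Almost commuting measurements are almost separable}\label{app:sep}

The argument below adapts the pinning, or stochastic localization, technique \cite{pinning}. A POVM is a family of positive operators that sum to $1$.

\begin{lemma}\label{lem:sep}
Let $B_0,B_1,B_2$ be systems of qubits. Let $\{X_E\}$ be a POVM on $B_0B_1$ and $\{Y_F\}$ a POVM on $B_1B_2$, with $\sum_{E,F}\|[X_E,Y_F]\|_2^2\le\kappa^2$ and $0<\kappa\le1$. There are random positive operators $\varrho,\varrho'$ on $B_1$, with $\tau(\varrho)=\tau(\varrho')=1$ and $\EE\varrho=\EE\varrho'=1$, such that
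\[
\sum_{E,F}\big\|\tau_{B_1}(X_EY_F)-\EE\big[\tau_{B_1}(\varrho X_E)\otimes\tau_{B_1}(\varrho'Y_F)\big]\big\|_2^2\lesssim\kappa .
\]
They can be sampled in time polynomial in the dimensions, the number of outcomes and $1/\kappa$.
\end{lemma}

\begin{proof}
Expand each $X_E$ in Pauli strings on $B_0$, and call the resulting Hermitian coefficients $x_i$. They act on $B_1$, and $i$ runs over outcomes and strings. Expand the $Y_F$ likewise on $B_2$, with coefficients $y_1,\dots,y_R$. Orthonormality of Pauli strings gives
\[
\sum_ix_i^2\le1,\qquad\sum_jy_j^2\le1,\qquad\sum_{i,j}\|[x_i,y_j]\|_2^2\le\kappa^2 .
\]
The sum to be bounded is $\sum_{i,j}|\tau(x_iy_j)-\EE[\tau(\varrho x_i)\tau(\varrho'y_j)]|^2$.

Let $w=(1\pm y_j/2)^{1/2}$, with $j$ and the sign uniformly random, so that $\EE w^2=1$. Let $W=w_1\cdots w_t$ be a product of $t$ independent copies, and define
\[
p=\tau(WW^\dagger),\quad m_i=\tau(WW^\dagger x_i),\quad q_j=\tau(Wy_jW^\dagger),\quad c_{ij}=\tau(Wy_jW^\dagger x_i).
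\]
These are real, with $p>0$, $|q_j|\le p$ and $\EE p=1$.

\emph{The covariance becomes small.} The potential $\mathcal F_t=\EE\sum_im_i^2/p$ lies in $[0,1]$ by the Cauchy--Schwarz inequality. One more step changes $p$ to $p\pm q_j/2$ and $m_i$ to $m_i\pm c_{ij}/2$. We have the identity
\[
\frac12\sum_\pm\frac{(m\pm c/2)^2}{p\pm q/2}-\frac{m^2}{p}
=\frac{p\,(c-mq/p)^2}{4p^2-q^2}\ \ge\ \frac{(c-mq/p)^2}{4p}.
\]
It follows that $\mathcal F_{t+1}-\mathcal F_t\ge(4R)^{-1}\EE\sum_{i,j}(c_{ij}-m_iq_j/p)^2/p$. Put $\theta=\lceil1/\kappa\rceil$ and choose $t$ uniformly from $\{0,\dots,R\theta-1\}$. Telescoping, and then Cauchy--Schwarz with $\EE p=1$, give
\begin{equation}\label{eq:cov}
\sum_{i,j}\big(\EE c_{ij}-\EE[m_iq_j/p]\big)^2\le4/\theta .
\end{equation}

\emph{The $x_i$ are barely disturbed.} The map $\Phi(O)=\EE\,wOw$ is a self-adjoint contraction for the inner product $\langle O,O'\rangle=\tau(O^\dagger O')$. At fixed $t$ we have $\EE c_{ij}=\tau(y_j\Phi^t(x_i))$. Since $1-\lambda^t\le t(1-\lambda)$ on $[-1,1]$, Eq.~\eqref{eq:lip} gives
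\[
\|\Phi^t(x_i)-x_i\|_2^2\le2t\langle x_i,(1-\Phi)x_i\rangle=t\,\EE\|[w,x_i]\|_2^2\le\frac t{4R}\sum_j\|[y_j,x_i]\|_2^2 .
\]
Using $\sum_j\|y_j\|_2^2\le1$ and averaging over $t$, we obtain
\begin{equation}\label{eq:dist}
\sum_{i,j}\big(\EE c_{ij}-\tau(x_iy_j)\big)^2\le\theta\kappa^2/4 .
\end{equation}

Now reweight the distribution of $W$ by $p$, and set $\varrho=WW^\dagger/p$ and $\varrho'=W^\dagger W/p$. Under the new distribution both have mean $1$, and the mean of $\tau(\varrho x_i)\tau(\varrho'y_j)$ is the old mean of $m_iq_j/p$. Equations~\eqref{eq:cov} and \eqref{eq:dist} prove the bound. To sample, choose $t$, and at each step choose $j$ uniformly and the sign with probability $(p\pm q_j/2)/(2p)$.
\end{proof}

\section{Rounding a Gaussian intertwiner to a unitary}\label{app:gauss}

The next lemma is a quantitative matrix analogue of Haagerup's passage from a family of approximate intertwiners to a single unitary \cite{Haagerup}. The resolvent estimate follows the method of Ref.~\cite{HT}. The role of the parameter $v$ is taken from Ref.~\cite{BBvH}.

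\begin{lemma}\label{lem:gauss}
Let $Z$ be a centered Gaussian $\nu\times\nu$ matrix with $\EE ZZ^\dagger\le1$, $\EE Z^\dagger Z\le1$ and $s:=1-\EE\|Z\|_2^2>0$. Suppose that $\EE|\Tr(ZM)|^2\le v^2\Tr M^\dagger M$ for all $M$. There is a random unitary $u$ such that, for all $0<\zeta\le1$ and all Hermitian $O,O'$ of norm at most $4$ on $\mathbb C^\nu$ tensored with any other system,
\[
\EE\|Ou-uO'\|_2^2\lesssim\frac{\EE\|OZ-ZO'\|_2^2+s}{\zeta^2}+\zeta+\frac{v^2+1/(\nu s)}{\zeta^3}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be independent of $Z$, with independent complex Gaussian entries of variance $1/\nu$. Put
\[
Z_1=Z+s^{-1/2}(1-\EE ZZ^\dagger)^{1/2}\,\Gamma\,(1-\EE Z^\dagger Z)^{1/2}.
\]
Then $\EE Z_1Z_1^\dagger=\EE Z_1^\dagger Z_1=1$ and $\EE\|Z_1-Z\|_2^2=s$. Let $u$ be a unitary with $Z_1=u|Z_1|$. Write
\[
S=\begin{pmatrix}0&Z_1\\Z_1^\dagger&0\end{pmatrix}=\sum_ig_iA_i ,
\]
with independent standard real Gaussians $g_i$ and Hermitian $A_i$. We have $\sum_iA_i^2=1$. With $v_1^2=2(v^2+1/(\nu s))$ we also have $\sum_i|\Tr(A_iM)|^2\le v_1^2\Tr M^\dagger M$. Equivalently, $\Tr|\sum_ic_iA_i|^2\le v_1^2\sum_i|c_i|^2$ for all complex $c_i$.

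\emph{Few singular values are small.} Let $\mathcal G=(S-i\zeta)^{-1}$ and $\mathcal S(M)=\sum_iA_iMA_i$. By the symmetry $S\to-S$, we have $\EE\mathcal G=ig$ with $g=\EE\,\zeta(S^2+\zeta^2)^{-1}>0$. Gaussian integration by parts in $\EE\,S\mathcal G=1+i\zeta\,\EE\mathcal G$ gives
\begin{equation}\label{eq:dyson}
(\zeta+\mathcal S(g))\,g=1+\Delta,\qquad\Delta=\EE[\mathcal S(\mathcal G_\circ)\mathcal G_\circ],\qquad\mathcal G_\circ=\mathcal G-\EE\mathcal G .
\end{equation}
Let $x$ be a unit vector and $\{e_b\}$ an orthonormal basis. We use the Gaussian Poincar\'e inequality, followed by the two forms of the bound involving $v_1$:
\begin{align*}
\EE\|\mathcal S(\mathcal G_\circ^\dagger)x\|^2
&\le\EE\sum_k\|\mathcal S(\mathcal G^\dagger A_k\mathcal G^\dagger)x\|^2
\le v_1^2\,\EE\sum_b\Tr\Big|\sum_i\langle e_b,\mathcal G^\dagger A_ix\rangle A_i\mathcal G^\dagger\Big|^2\\
&\le v_1^4\zeta^{-2}\,\EE\sum_i\|\mathcal G^\dagger A_ix\|^2\le v_1^4\zeta^{-4}.
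\end{align*}
Since $\EE\|\mathcal G_\circ y\|^2\le\zeta^{-2}$ for unit $y$, it follows that $\|\Delta\|\le v_1^2\zeta^{-3}$.

Let $g_-\le g_+$ be the extreme eigenvalues of $g$. As $\mathcal S$ is positive and unital, $g_-\le\mathcal S(g)\le g_+$. Evaluating Eq.~\eqref{eq:dyson} in the two corresponding eigenvectors gives
\[
(\zeta+g_-)g_+\le1+\|\Delta\|,\qquad(\zeta+g_+)g_-\ge1-\|\Delta\| .
\]
The first inequality implies $g_-\le1+\|\Delta\|$. Their difference implies $\zeta(g_+-g_-)\le2\|\Delta\|$. Therefore
\begin{equation}\label{eq:small}
\EE\,\tau\big(\zeta^2(S^2+\zeta^2)^{-1}\big)\le\zeta g_+\le\zeta+3v_1^2\zeta^{-3}.
\end{equation}

\emph{The polar part intertwines.} The function $\phi(t)=t/\sqrt{t^2+\zeta^2}$ is odd and has Lipschitz constant $1/\zeta$. The upper right block of $\phi(S)$ is $\tilde u=u\phi(|Z_1|)$. Equation~\eqref{eq:lip}, applied to $S$ and $O\oplus O'$, gives
\[
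\|O\tilde u-\tilde uO'\|_2\le\zeta^{-1}\|OZ_1-Z_1O'\|_2 .
\]
For $t\ge0$ we have $(1-\phi(t))^2\le\zeta^2/(t^2+\zeta^2)$, so Eq.~\eqref{eq:small} bounds $\EE\|u-\tilde u\|_2^2$. The triangle inequality completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

We may assume that $\delta$ is below any fixed constant, since otherwise $u=1$ and $\hat L=\hat R=0$ suffice. Put
\[
\eta=\delta^{1/9},\qquad\gamma=\eta^4,\qquad A=A_1B_1A_2,\qquad B=B_0B_2 .
\]
Note that $1/d\le\eta^9$. Every estimate for $G_0$ below has a mirror image for $G_3$.

\emph{Energy filters.} For $E\in\eta\mathbb Z$ with $|E|<1+\eta$, let $f_E(t)=\cos(\pi(t-E)/2\eta)$ when $|t-E|\le\eta$, and $f_E(t)=0$ otherwise. Then $\sum_Ef_E^2=1$ on $[-1,1]$, and both $f_E$ and $f_E^2$ have Lipschitz constant at most $2/\eta$. For each of the $O(\eta^{-2})$ pairs $j=(E,F)$, define
\[
T_j=f_E(G_1)f_F(G_2),\qquad\rho_j=\tau_A(T_j^\dagger T_j).
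\]
We have $\sum_jT_jT_j^\dagger=\sum_jT_j^\dagger T_j=1$, so the $\rho_j$ form a POVM on $B$. Since $G_0$ commutes with $G_2$, Eq.~\eqref{eq:lip} gives
\begin{equation}\label{eq:T}
\|[G_0,T_j]\|_2\lesssim\eta^8,\qquad\|[G_0,\rho_j]\|_2\lesssim\eta^8 .
\end{equation}

Consider the POVMs $X_E=\tau_{A_1}(f_E(G_1)^2)$ and $Y_F=\tau_{A_2}(f_F(G_2)^2)$. Applying Eq.~\eqref{eq:lip} twice, both $\|[X_E,Y_F]\|_2$ and $\|\rho_j-\tau_{B_1}(X_EY_F)\|_2$ are $O(\delta/\eta^2)$. Lemma~\ref{lem:sep} therefore applies with $\kappa$ a constant times $\eta^6$. Draw $d$ independent samples $(\varrho_\alpha,\varrho'_\alpha)$, and define POVMs on $B_0$ and $B_2$ by
\[
X_E^\alpha=\tau_{B_1}(\varrho_\alpha X_E),\qquad Y_F^\alpha=\tau_{B_1}(\varrho'_\alpha Y_F).
\]
Because $\sum_j\|X_E^\alpha\otimes Y_F^\alpha\|_2^2\le1$, sampling adds a mean-square error of at most $1/d$. Hence
\begin{equation}\label{eq:mix}
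\EE\sum_j\Big\|\rho_j-\frac1d\sum_\alpha X_E^\alpha\otimes Y_F^\alpha\Big\|_2^2\lesssim\eta^6 .
\end{equation}
The Kadison--Schwarz inequality for the unital completely positive map $\tau_{B_1}(\varrho_\alpha\,\cdot)$, together with $\EE\varrho_\alpha=1$, gives
\begin{equation}\label{eq:Xalpha}
\EE\|[G_0,X_E^\alpha]\|_2^2\le\|[G_0,X_E]\|_2^2\lesssim\eta^{16}.
\end{equation}

\emph{A model that is cut exactly.} Fix $\alpha$ and diagonalize $X_E^\alpha=\sum_i\lambda_{Ei}\ket{e_{Ei}}\bra{e_{Ei}}$. We have $\sum_{E,i}\lambda_{Ei}=d$. Round each $d\lambda_{Ei}$ up or down to an integer $n_{Ei}$ in such a way that $\sum_{E,i}n_{Ei}=d^2$. Let $\Pi_m$ project onto the first $m$ basis vectors of an auxiliary space $\mathbb C^d$, and define the projector
\[
Q_E^\alpha=\sum_i\Pi_{n_{Ei}}\otimes\ket{e_{Ei}}\bra{e_{Ei}}\qquad\text{on }\mathbb C^d\otimes B_0 .
\]
Its normalized partial trace $\tilde X_E^\alpha$ over $\mathbb C^d$ is within $1/d$ of $X_E^\alpha$ in operator norm, so it also obeys the $\eta^{16}$ bound in Eq.~\eqref{eq:Xalpha}. The weights $w_{ii'}=d^{-1}\|\bra{e_{Ei}}G_0\ket{e_{Ei'}}\|_2^2$ sum to $\|G_0\|_2^2\le1$. As in Connes' trick \cite{Connes}, Cauchy--Schwarz gives
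\[
\|[G_0,Q_E^\alpha]\|_2^2=\sum_{i,i'}\frac{|n_{Ei}-n_{Ei'}|}{d}\,w_{ii'}\le\|[G_0,\tilde X_E^\alpha]\|_2 .
\]

Construct projectors $R_F^\alpha$ on $\mathbb C^d\otimes B_2$ from $Y_F^\alpha$ in the same way. Let $A'=(\mathbb C^d)^{\otimes3}$ consist of a register for $\alpha$ and the two auxiliary spaces. On $A'B$ set
\[
Q_j=\sum_\alpha\ket\alpha\bra\alpha\otimes Q_E^\alpha\otimes R_F^\alpha,\qquad\sigma_j=\tau_{A'}(Q_j).
\]
The operator $\sigma_j$ is within $2/d$ of the mixture in Eq.~\eqref{eq:mix}. The preceding estimates give
\begin{equation}\label{eq:Q}
\EE\sum_j\|\rho_j-\sigma_j\|_2^2\lesssim\eta^6,\qquad
\EE\|[G_0,\sigma_j]\|_2^2\lesssim\eta^{16},\qquad
\EE\|[G_0,Q_j]\|_2^2\lesssim\eta^8 .
\end{equation}

The model space is the external direct sum
\[
\KK=\bigoplus_j\ran Q_j=\bigoplus_\alpha\KK_L^\alpha\otimes\KK_R^\alpha,\qquad
\KK_L^\alpha=\bigoplus_E\ran Q_E^\alpha,\qquad\KK_R^\alpha=\bigoplus_F\ran R_F^\alpha .
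\]
Each $\KK_L^\alpha$ and $\KK_R^\alpha$ has dimension exactly $d^2$. We may therefore identify $\KK$ with the window, so that $\alpha$ labels the computational basis of $B_1$, $\KK_L^\alpha$ becomes $B_0A_1$, and $\KK_R^\alpha$ becomes $A_2B_2$.

Let $V_j:\KK\to A'B$ pick out the $j$th summand, so that $V_jV_j^\dagger=Q_j$ and $\sum_jV_j^\dagger V_j=1$. Define
\[
\hat G_0=\sum_jV_j^\dagger G_0V_j,\qquad\hat L=\sum_jE\,V_j^\dagger V_j,\qquad\hat R=\sum_jF\,V_j^\dagger V_j .
\]
Then $\hat G_0$ and $\hat L$ are left operators, and $\hat R$ is a right operator. Also $\|\hat G_0\|\le1$ and $\|\hat L+\hat R\|\le4$.

\emph{The Gaussian intertwiner.} On $B$ put
\[
\omega_j=\rho_j+|\rho_j-\sigma_j|+\gamma,\qquad m_j=\omega_j^{-1/2}.
\]
Since $\omega_j\ge\rho_j$ and $\omega_j\ge\sigma_j+\gamma$, while $\|\omega_j\|\le3$, we have
\begin{equation}\label{eq:m}
m_j\rho_jm_j\le1,\qquad m_j\sigma_jm_j\le1-\gamma/3 .
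\end{equation}
Let $\Gamma_j:A'\to A$ be independent matrices with independent complex Gaussian entries of variance $d^{-3}$. Define
\[
Z=\sum_jT_j\,(\Gamma_j\otimes m_j)\,V_j\ :\ \KK\to AB .
\]
Write $\EE_\Gamma$ for the average over the $\Gamma_j$ with the samples held fixed. Cross terms between different $j$ vanish under $\EE_\Gamma$. We also have $\EE_\Gamma\Gamma_jM\Gamma_j^\dagger=1_A\otimes\tau_{A'}(M)$, and consequently
\begin{equation}\label{eq:wick}
\EE_\Gamma\|M\Gamma_jM'\|_2^2=\tau\big(\tau_A(M^\dagger M)\,\tau_{A'}(M'M'^\dagger)\big).
\end{equation}

We now check the hypotheses of Lemma~\ref{lem:gauss}, with $\nu=d^5$. Equation~\eqref{eq:m} gives $\EE_\Gamma Z^\dagger Z\le1$ and $\EE_\Gamma ZZ^\dagger\le1-\gamma/3$. In particular $s\ge\gamma/3$. In the other direction,
\[
s=1-\sum_j\tau(\rho_jm_j\sigma_jm_j)=\sum_j\tau\big(m_j\rho_jm_j(\omega_j-\sigma_j)\big)\le\sum_j\big(2\|\rho_j-\sigma_j\|_2+\gamma\big).
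\]
By Eq.~\eqref{eq:Q} and Cauchy--Schwarz, $\EE s\lesssim\eta^{-1}\eta^3+\eta^{-2}\gamma\lesssim\eta^2$. Finally, with $\Tr_B$ the unnormalized partial trace,
\[
\EE_\Gamma|\Tr(ZM)|^2=d^{-3}\sum_j\Tr\big|\Tr_B(m_jV_jMT_j)\big|^2\le\frac{d^2}{d^3\gamma}\Tr M^\dagger M .
\]
Here we used $\dim B=d^2$, $\|m_j\|^2\le1/\gamma$ and $\sum_jV_j^\dagger V_j=1$. Thus $v^2+1/(\nu s)\lesssim\eta^5$.

\emph{Intertwining the energy.} We have
\[
(G_1+G_2)Z-Z(\hat L+\hat R)=\sum_j(G_1+G_2-E-F)\,T_j(\Gamma_j\otimes m_j)V_j .
\]
By Eqs.~\eqref{eq:m} and \eqref{eq:wick}, its mean-square norm is at most $\sum_j\|(G_1+G_2-E-F)T_j\|_2^2$. The operator inside this norm equals
\[
(G_1-E)f_E(G_1)f_F(G_2)+f_E(G_1)(G_2-F)f_F(G_2)+[G_2,f_E(G_1)]f_F(G_2).
\]
Since $\sum_E(t-E)^2f_E(t)^2\le\eta^2$, the squared norms of the first term sum over $j$ to at most $\eta^2$, and so do those of the second. The third contributes $O(\eta^{-2}\eta^{16})$. The total is $O(\eta^2)$.

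\emph{Intertwining the neighbours.} As $G_0$ commutes with $\Gamma_j$ and $V_j=Q_jV_j$,
\[
G_0Z-Z\hat G_0=\sum_j\Big([G_0,T_j]\,\Gamma_jm_jV_j+T_j\Gamma_j[G_0,m_j]V_j+T_j\Gamma_jm_j[G_0,Q_j]V_j\Big).
\]
Equations~\eqref{eq:m} and \eqref{eq:wick} then give
\[
\EE_\Gamma\|G_0Z-Z\hat G_0\|_2^2\lesssim\sum_j\Big(\|[G_0,T_j]\|_2^2+\|[G_0,m_j]\|_2^2+\|[G_0,Q_j]\|_2^2\Big).
\]
Apply Eq.~\eqref{eq:lip} to $t^{-1/2}$ on $[\gamma,\infty)$ and to $|t|$. This yields
\[
\|[G_0,m_j]\|_2\lesssim\gamma^{-3/2}\big(\|[G_0,\rho_j]\|_2+\|[G_0,\sigma_j]\|_2\big).
\]
With Eqs.~\eqref{eq:T} and \eqref{eq:Q}, we conclude that
\[
\EE\|G_0Z-Z\hat G_0\|_2^2\lesssim\eta^{-2}\big(\eta^{16}+\eta^{-12}\eta^{16}+\eta^8\big)\lesssim\eta^2 .
\]
The same holds for $G_3$ and the right operator $\hat G_3=\sum_jV_j^\dagger G_3V_j$.

\emph{Conclusion.} Apply Lemma~\ref{lem:gauss} with $\zeta=\eta^{2/3}$ to the three pairs $(G_0,\hat G_0)$, $(G_3,\hat G_3)$ and $(G_1+G_2,\hat L+\hat R)$, and average over the samples. The same $u$ serves all three. Each mean-square error is
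\[
O\big(\eta^2\zeta^{-2}+\zeta+\eta^5\zeta^{-3}\big)=O(\eta^{2/3})=O(\delta^{2/27}).
\]
All matrix sizes and numbers of steps are polynomial in $d$, because $1/\eta\le d$. This proves Lemma~\ref{lem:cut}.

\section{Transport defect in the examples}\label{app:examples}

Both examples use the following truncation estimate. Suppose that $H=\sum_i\tilde h_i$, where $\tilde h_i$ is Hermitian, $\|\tilde h_i\|\le1$, $\tau(\tilde h_i)=\tau(h_i)$, and $\tilde h_i$ has tails $\psi$ about $i$. Put $w_i=\tilde h_i-h_i$ and
\[
b=\sum_{i\le x}w_i=-\sum_{i>x}w_i,\qquad a=\Big[\sum_{x-2\ell<i\le x}w_i\Big]_{I(x,\ell)} .
\]
The operator $a$ is admissible, and we claim that
\begin{equation}\label{eq:trunc}
\|b-a\|_2+\|[H,b-a]\|_2\lesssim\sum_{r\ge\ell}r^2\psi(r).
\end{equation}

To see this, let $\Psi(r)=\sum_{r'\ge r}\psi(r')$ and $b_r=[b]_{I(x,r)}$. The two expressions for $b$ control its right and left tails, so $\|b-b_r\|_2\le2\Psi(r)$. For $i\le x-2\ell$, the truncation of $w_i$ to radius $x-\ell-i$ is traceless and supported outside $I(x,\ell)$. Hence $\|b_\ell-a\|_2\le\Psi(\ell)$. Now write $b-a=(b_\ell-a)+\sum_{r\ge\ell}(b_{r+1}-b_r)$. An operator $O$ supported on $I(x,r)$ has $\|[H,O]\|_2\lesssim r\|O\|_2$, and Eq.~\eqref{eq:trunc} follows.

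\emph{Quasi-local IOM.} Let $\mathcal D_n(O)=(O+\ZZ_nO\ZZ_n)/2$. These maps commute and contract both norms. Following Ref.~\cite{CCKAV}, take $\tilde h_i=\prod_n\mathcal D_n(h_i)$, the diagonal part of $h_i$ in the joint eigenbasis. By completeness, every $\tilde h_i$ commutes with $H$. Thus $[H,H_{\le x}+b]=0$.

It remains to bound the tails of $\tilde h_i$. Fix $r\ge2$. For $|n-i|>r$ we have
\[
\|\mathcal D_n(h_i)-h_i\|_2=\tfrac12\|[\ZZ_n,h_i]\|_2\le\varphi(|n-i|-2),
\]
and we drop these factors. In the remaining factors we replace $\ZZ_n$ by its truncation to $[i-2r,i+2r]$. The modified maps still contract both norms, and each replacement costs at most $\varphi(2r-|n-i|)$. The result is supported on $[i-2r,i+2r]$. We may therefore take $\psi(2r)=\psi(2r+1)=4\sum_{r'\ge r-1}\varphi(r')$. Equation~\eqref{eq:trunc} then gives Eq.~\eqref{eq:iom}.

\emph{Logarithmic light cone.} Take $\tilde h_i=T^{-1}\int_0^Th_i(t)\,dt$, for which $\psi(r)=K(1+T)^\beta e^{-r/\xi}$. Then
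\[
\|[H,H_{\le x}+b]\|_2=T^{-1}\|H_{\le x}(T)-H_{\le x}\|_2 .
\]
Equation~\eqref{eq:trunc} also applies to the decomposition $H=\sum_ih_i(T)$, and it bounds the last norm by $4\ell+C_\xi K(1+T)^\beta\ell^2e^{-\ell/\xi}$. For $T\ge1$ we obtain
\[
\delta_{x,\ell}\le4\ell/T+C'_\xi K(1+T)^\beta\ell^2e^{-\ell/\xi}.
\]
The choice $T=e^{\ell/((1+\beta)\xi)}$ gives Eq.~\eqref{eq:cone}.

The tails enter this appendix only through triangle inequalities. By Minkowski's inequality, the same bounds hold for root-mean-square averages over disorder.

\end{document}
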